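\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\e}{\varepsilon}
\newcommand{\us}{\underline{\sigma}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title[Strichartz estimates on symmetric spaces]{Strichartz estimates on compact globally symmetric spaces by transference from maximal flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the scale-invariant $L^p$ Strichartz estimate for $p>2+4/r$ on every compact globally symmetric space of dimension $d$ and rank $r\geq2$, and for $p>2+8/(d+2)$ on compact simple Lie groups of rank at least two. We reach the range $p>2+8/(d+r)$, which is optimal apart from its endpoint, on simple groups of rank two, on products of rank-one spaces and tori without a dominant factor, and, for data with regular spectral parameters, on all irreducible spaces of higher rank.
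\end{abstract}

\maketitle

\section{Introduction}
\subsection{Strichartz estimates on compact manifolds}
Let $M$ be a compact Riemannian manifold of dimension $d$. The local theory of the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=F(u),\qquad u(0)\in H^s(M),
\end{equation}
rests on space-time estimates for the linear flow. We study the estimate
\begin{equation}\label{Stri}
\|e^{it\Delta}f\|_{L^p(I\times M)}\leq C\|f\|_{H^{d/2-(d+2)/p}(M)},
\end{equation}
where $I$ is a bounded interval. Its Sobolev exponent is the one dictated by Euclidean scaling, and the problem is to find how small $p$ can be.

On tori the answer is $p>2+4/d$, by work of Bourgain \cite{Bou93}, Bourgain and Demeter \cite{BD15}, and Killip and Visan \cite{KV16}. On general manifolds, Burq, G\'erard and Tzvetkov \cite{BGT04} proved estimates that lose derivatives against scaling. Spheres and Zoll manifolds were treated by Herr \cite{Her13} and by Huang and Sogge \cite{HS25}.

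For a compact globally symmetric space of rank $r$, Zhang \cite{Zha21} obtained \eqref{Stri} for $p\geq2+8/r$, extending his result on groups \cite{Zha20}. He later enlarged the range on semisimple groups \cite{Zha23a} and, with an $\e$-loss, on products of odd-dimensional spheres \cite{Zha23b}. For a simple group the enlarged range is $p>2+4/r+4/d$, and in every case the threshold exceeds $2+4/r$.

In the other direction, a regular highest weight function of frequency $N$ satisfies $\|f\|_p\asymp N^{\frac{d-r}2(\frac12-\frac1p)}\|f\|_2$; see Marshall \cite{Mar16}. Hence \eqref{Stri} requires
\begin{equation}\label{nec}
p\geq 2+\frac8{d+r}.
\end{equation}
This obstruction is noted in \cite{Zha23a}, where the optimal range is posed as an open question. Whether some $p<4$ is admissible on $\mathbb S^2\times\mathbb S^2$ is raised in \cite{Zha25}.

\subsection{Main results}
As in \cite{Zha21}, let $M=\T^{r_0}\times\prod_iM_i$. Here $\T^{r_0}$ is a rational flat torus, and each $M_i$ is a simply connected irreducible symmetric space of compact type with the Killing metric. Our estimates pass to finite quotients by lifting. We assume $r\geq2$ throughout.

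Let $M_i$ have dimension $d_i$ and rank $r_i$, and put $n_i=d_i-r_i$ and $n=d-r$. Set $\nu_i=n_i$ if $r_i=1$. If $r_i\geq2$, set $\nu_i=2m_i$, where $m_i$ is the least multiplicity of a restricted root of $M_i$. Let $n_{\max}$ be the largest $n_i$ among the rank-one factors, or $0$ if there are none. Define
$$\nu=\sum_i\nu_i,\qquad n_*=\min(\nu,\,2\nu-2n_{\max})\geq0.$$

\begin{thm}\label{Main}
The estimate \eqref{Stri} holds for all $p>2+\frac{8}{2r+n_*}$. In particular it holds\\
(i) for $p>2+\frac4r$ on every $M$;\\
(ii) for $p>2+\frac4{r+m}$ if $M$ is irreducible with least root multiplicity $m$;\\
(iii) for $p>2+\frac8{d+r}$ if every $M_i$ has rank one and $2n_{\max}\leq n$.
\end{thm}

By \eqref{nec}, the range in (iii) is optimal apart from the endpoint. On $\mathbb S^2\times\mathbb S^2$ it is $p>10/3$.

The optimal range also holds in higher rank under a regularity hypothesis like that of \cite{Mar16}. Fix $c_0>0$. Call $f$ \emph{regular} if each spectral parameter $\lambda$ occurring in $f$ satisfies $(\lambda,\alpha)\geq c_0|\lambda^{(i)}|$ for all $i$ and all positive roots $\alpha$ of $M_i$. Here $\lambda^{(i)}$ is the component of $\lambda$ belonging to $M_i$.

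\begin{thm}\label{Reg}
Suppose $2n_{\max}\leq n$, as is the case when $M$ is irreducible. Then \eqref{Stri} holds for all $p>2+\frac8{d+r}$ and all regular $f$, with $C$ depending on $c_0$.
\end{thm}

On groups we come close to \eqref{nec} with no hypothesis on $f$.

\begin{thm}\label{Group}
On a compact simple Lie group of rank $r\geq2$, the estimate \eqref{Stri} holds for all $p>2+\frac8{d+2}$. On $SU(3)$, $Sp(2)$ and $G_2$ this range is optimal apart from the endpoint.
\end{thm}

We expect \eqref{Stri} to hold for $p>2+8/(d+r)$ and all $f$ on every irreducible space of higher rank. We do not prove this. What remains open, by Theorem \ref{Reg}, is the contribution of spectral parameters near the walls of the Weyl chamber.

\begin{thm}\label{LWP}
Let $p_0$ be the threshold given by Theorem \ref{Main} or Theorem \ref{Group}. Let $F$ be a polynomial of degree $\beta$ in $u,\bar u$ with $F(0)=0$. Then \eqref{NLS} is uniformly locally well-posed in $H^s(M)$ for $s>\frac d2-\frac2{\max(\beta-1,p_0)}$.
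\end{thm}

The main new step is a transference estimate, Proposition \ref{transfer}. We write the Schr\"odinger kernel as an average of torus kernels carried by tubes around maximal flats. We apply the Bourgain--Demeter theorem on each flat. We then sum over the flats by interpolating between Schur orthogonality and a count of the tubes through two points.

Several ingredients come from earlier work. The interpolation follows the pattern of the Stein--Tomas argument. Dyadic decompositions by distance to the walls appear in \cite{Mar16,Zha23a}, and Harris, Hou and Huang \cite{HHH26} apply such cutoffs to the Abel transform, as we do. The proof of Lemma \ref{decay} is in the spirit of the localized vectors of Nelson and Venkatesh \cite{NV21}. The major arc arguments follow \cite{Bou93,Bou93e,KV16}.

Section \ref{prelim} collects facts on symmetric spaces and exponential sums. Section \ref{packets} constructs the wave packets. Section \ref{proofs} proves Theorems \ref{Main}--\ref{Group}, and Section \ref{app} proves Theorem \ref{LWP}.

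We write $A\lesssim B$ for $A\leq CB$, $A\asymp B$ for $A\lesssim B\lesssim A$, and $e(t)=e^{2\pi it}$. A quantity is \emph{negligible} if it is $O(N^{-l})$ for every $l$. The number $\e>0$ is arbitrarily small and may grow by a constant factor from line to line. We always put $\theta=1-2/p$.

\section{Analysis on compact globally symmetric spaces}\label{prelim}

\subsection{Structure theory and Fourier series}
The facts in this subsection can be found in \cite{Hel01,Hel00}. Write $M=U/K$, where $U$ is the product of $\T^{r_0}$ and a simply connected compact group. Let $o=eK$ and $\fu=\fk+\fp$. Fix a maximal abelian subspace $\fa\subset\fp$ and identify it with its dual. Let $\Sigma^+$ be the positive restricted roots, with multiplicities $m_\alpha$, so that $\sum m_\alpha=n$. Then
$$\fk=\fm+\sum_{\alpha\in\Sigma^+}\fk_\alpha,\qquad \fp=\fa+\fq,\qquad\fq=\sum_{\alpha\in\Sigma^+}\fp_\alpha .$$
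There are isometries $Y\mapsto Y^\flat$ from $\fp_\alpha$ to $\fk_\alpha$ such that, for $H\in\fa$ and $Y'\in\fq$,
\begin{equation}\label{br}
[H,Y^\flat]=\alpha(H)Y,\qquad[H,Y]=-\alpha(H)Y^\flat,\qquad[Y^\flat,Y']_\fa=(Y,Y')\alpha .
\end{equation}
With $\fu_{\pm\alpha}=\fk_\alpha+\fp_\alpha$ and $\fu_0=\fm+\fa$, we have $[\fu_\alpha,\fu_\beta]\subset\fu_{\alpha+\beta}+\fu_{\alpha-\beta}$.

The flat $e^\fa o$ is a torus $T=\fa/\Gamma$, whose character lattice $\Lambda$ contains $2\Sigma^+$. The dominant weights are $\lambda=\lambda_0+\sum\lambda_jw_j$. Here $\lambda_0$ is a character of $\T^{r_0}$, the $w_j$ are the fundamental weights, and $\lambda_j\in\Z_{\geq0}$. They index the multiplicity-free decomposition $L^2(M)=\bigoplus V_\lambda$. The projection $P_\lambda$ onto $V_\lambda$ has kernel $d_\lambda\varphi_\lambda$, where $\varphi_\lambda$ is the spherical function. The dimension $d_\lambda$ is a constant times a product of factors $(\lambda,\alpha)+c$ with $c>0$, with $m_\alpha$ factors for each $\alpha$.

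Let $\rho=\frac12\sum m_\alpha\alpha$. After rescaling time, we have
$$e^{it\Delta}=\sum_\lambda e(-t\omega(\lambda))P_\lambda,\qquad t\in\T=\R/\Z .$$
Here $\omega$ is a multiple of $|\lambda+\rho|^2-|\rho|^2$ with integer coefficients on $\Lambda$. We also use the unitary operators $S(H)=\sum e^{i\lambda(H)}P_\lambda$, which commute with $U$.

\subsection{Highest weight functions}
Let $U$ act by $(g\cdot f)(x)=f(g^{-1}x)$. The highest weight vector $v_\lambda\in V_\lambda$ with $v_\lambda(o)=1$ is characterized by
\begin{equation}\label{hw}
v_\lambda(e^Hx)=e^{i\lambda(H)}v_\lambda(x),\qquad\fm v_\lambda=0,\qquad Yv_\lambda=iY^\flat v_\lambda\quad(Y\in\fq).
\end{equation}
Thus $v_{\lambda+\lambda'}=v_\lambda v_{\lambda'}$. We write $v_j=v_{w_j}$. Clerc's formula \cite{Cle88} states that
\begin{equation}\label{Clerc}
\varphi_\lambda(x)=\int_Kv_\lambda(kx)\,dk,\qquad|v_\lambda|\leq1 .
\end{equation}
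From \eqref{br} and \eqref{hw},
\begin{equation}\label{norm}
\|Y^\flat v_\lambda\|_2^2=\tfrac12(\lambda,\alpha)|Y|^2\|v_\lambda\|_2^2\qquad(Y\in\fp_\alpha).
\end{equation}

The matrix coefficient $z_\lambda(k)=\langle k\cdot v_\lambda,v_\lambda\rangle/\|v_\lambda\|_2^2$ is multiplicative in $\lambda$, since $v_\lambda\otimes v_{\lambda'}$ generates a copy of $V_{\lambda+\lambda'}$. It is real on $K$. Indeed, let $\iota$ be the geodesic symmetry at $o$. The antiunitary map $f\mapsto\overline{f\circ\iota}$ commutes with $K$, and it fixes $v_\lambda$ by \eqref{hw}.

\begin{lem}\label{beam}
Let $r_0=0$. For small $y\in\fq$,
\begin{equation}\label{taylor}
\log v_j(e^yo)=-\Big(\frac12+O(|y|)\Big)\sum_\alpha(w_j,\alpha)|y_\alpha|^2 .
\end{equation}
If $|1-v_j(x)|\leq\e_j$ for all $j$, with all $\e_j$ small, then $x=e^He^yo$, where $|w_j(H)|\lesssim\e_j$, and $|y_\alpha|^2\lesssim\e_j$ whenever $(w_j,\alpha)\neq0$.
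\end{lem}
\begin{proof}
Write $y=y'+y''$, where $y''$ collects the roots orthogonal to $w_j$. By \eqref{norm}, $e^{y''}$ fixes $v_j$. The map $\ad y''$ preserves the sum of the remaining spaces $\fu_\alpha$, and $Xv_j(o)=0$ for $X\in\fk+\fq$. So at $y'=0$ the function $v_j(e^yo)$ equals $1$ and has zero derivative in $y'$. For $Y\in\fp_\alpha$ and $Y'\in\fq$,
$$Y'Yv_j(o)=i[Y',Y^\flat]v_j(o)=-(w_j,\alpha)(Y,Y').$$
This proves \eqref{taylor}, and with it the second claim for $x$ near $o$.

By compactness, it remains to show that $x=o$ if all $v_j(x)=1$. Let $\lambda=\sum w_j$. Then $x=go$ maximizes $|v_\lambda|$, so the functional $X\mapsto iXv_\lambda(x)$ on $\fu$ is real. By \eqref{hw} it equals $\lambda$. It vanishes on $\Ad(g)\fk$, so $\Ad(g^{-1})\lambda\in\fp$. Elements of $\fp$ that are conjugate under $U$ are conjugate under $K$. Thus we may choose $g$ to centralize the regular element $\lambda$, and then $x=e^Ho$ with $H\in\fa$. Finally, $e^{iw_j(H)}=1$ for all $j$ forces $H\in\Gamma$.
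\end{proof}

\subsection{Littlewood-Paley projections and level sets}
By \cite[Corollary 2.3]{BGT04}, we may assume that $f$ has spectrum in $|\lambda|\leq N$ and $\|f\|_2=1$. Then $u=e^{it\Delta}f$ is $O(N^{d/2})$. For $\mu>0$ let
$$E=\{(t,x)\in\T\times M:|u|>\mu\},\qquad F=1_E\,u/|u| .$$
For a multiplier $\chi\geq0$, let $\mathcal K_\chi$ be space-time convolution with $e^{it\Delta}\sum\chi(\lambda)P_\lambda$. If $\chi\geq1$ on the spectrum of $f$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{TT}
\mu^2|E|^2\leq\langle\mathcal K_\chi F,F\rangle .
\end{equation}
So a bound $\langle\mathcal K_\chi F,F\rangle\leq A|E|^{1+\theta}$ yields $\mu^p|E|\leq A^{p/2}$. For $p\geq2+4/d$, this bound with $A\lesssim N^{(d+2)\theta-2+\e}$ implies
\begin{equation}\label{loss}
\|u\|_{L^p(\T\times M)}\lesssim N^{\frac d2-\frac{d+2}p+\e}.
\end{equation}

\subsection{Exponential sums on the maximal torus}\label{torus}
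We use Weyl's bound \cite{Bou93,Zha20}. Let $\chi$ be a bump function. Let $t=a/q+\tau$ with $(a,q)=1$, $q\leq N$ and $|\tau|\leq1/(qN)$; by Dirichlet's theorem every $t$ has this form. Then
\begin{equation}\label{Weyl}
\Big|\sum_{\lambda\in\Lambda}\chi(\lambda/N)e(-t\omega(\lambda))e^{i\lambda(H)}\Big|\lesssim N^r\big(q(1+N^2|\tau|)\big)^{-r/2}.
\end{equation}

We now partition $T$ by distance to the walls. For each $M_i$ fix a dyadic number $\us_i\in[N^{-1},1]$, the \emph{floor}. For each root $\alpha$ of $M_i$, take a smooth even dyadic partition of unity in $\sin\alpha(H)$, with scales $\sigma_\alpha\in[\us_i,1]$. On the piece of scale $\sigma_\alpha$ we have $|\sin\alpha|\leq2\sigma_\alpha$. We also have $|\sin\alpha|\geq\sigma_\alpha/2$, unless $\sigma_\alpha=\us_i$, in which case we call $\alpha$ \emph{low}. Multiplying over all $\alpha$ gives a partition $1=\sum\psi$ with $O(N^\e)$ terms. If $\psi\neq0$, then
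\begin{equation}\label{ultra}
\sigma_\gamma\lesssim\max(\sigma_\alpha,\sigma_\beta)\qquad\text{whenever }\gamma=\pm\alpha\pm\beta .
\end{equation}

Let $Q$ be the product of the unit ball in the toral directions with the sets $\{|\alpha(H)|\leq\sigma_\alpha\text{ for all }\alpha\}$ of the factors $M_i$. Choose independent roots $\ell_1,\ell_2,\dots$ successively, each with the least possible scale $s_j$. Complete them to a basis by characters of $\T^{r_0}$, with $s_j=1$. Then $s_1\leq\dots\leq s_r$, and $Q$ is comparable to $\{|\ell_j(H)|\leq s_j\}$. Every root not proportional to $\ell_1$ has scale at least $s_2$.

Each $\psi$ is a sum of $O(1)$ bump functions adapted to boxes $H_0+cQ$ with $H_0\in\operatorname{supp}\psi$, where $c$ is a small constant. We denote these by $\psi$ too. Finally let
$$\kappa(t,H)=\sum_{\lambda\in\Lambda,\ |\lambda|\leq CN}e(-t\omega(\lambda))e^{i\lambda(H)} .$$

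\begin{lem}\label{toruslem}
For $0\leq\theta\leq\frac2{r+2}$, convolution with $\kappa\psi$ maps $L^{p'}(\T\times T)$ to $L^p(\T\times T)$ with norm $\lesssim N^\e(s_1s_2)^{1-(r+2)\theta/2}$.
\end{lem}
\begin{proof}
For $\xi=\sum\xi_j\ell_j$ we have $|\hat\psi(\xi)|\lesssim|Q|\prod_j(1+s_j|\xi_j|)^{-2}$. In particular $\|\hat\psi\|_{\ell^1}\lesssim1$. At $p=2+4/r$, convolution with $\kappa$ has norm $O(N^\e)$, by the discrete restriction theorem \cite[Theorem 2.2]{BD15} and duality. Modulating a kernel preserves its norm, so the same bound holds for $\kappa\psi$.

At $p=2$ the norm is at most $\sup_{\xi,l}\sum_{\omega(\lambda)=l}|\hat\psi(\xi-\lambda)|$. By the divisor bound for binary quadratic forms, each coset of $\Lambda\cap(\R\ell_1+\R\ell_2)$ contains $O(N^\e)$ solutions of $\omega(\lambda)=l$ with $|\lambda|\leq CN$. Summing over the cosets gives $N^\e|Q|/(s_3\cdots s_r)\asymp N^\e s_1s_2$. Now interpolate.
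\end{proof}

\section{Wave packets along maximal flats}\label{packets}

\subsection{The transference estimate}
Fix a small $\delta>0$, and take $\e$ much smaller than $\delta$. We split the spectrum into $O(N^\e)$ \emph{blocks}
$$|\lambda_0|\leq N,\qquad N_j\leq\lambda_j+1<2N_j,$$
with $N_j\lesssim N$ dyadic. Fix a block. Let $0\leq\chi\leq1$ be a product cutoff on the dominant weights that equals $1$ on the block and is smoothly adapted to it. Put
$$N_\alpha=\max\{N_j:(w_j,\alpha)\neq0\},\qquad L_i=\min\{N_j:w_j\text{ belongs to }M_i\}.$$
Then $d_\lambda\lesssim\prod N_\alpha^{m_\alpha}$ on the support of $\chi$. We use the floors $\us_i\asymp\min(1,N^\delta/L_i)$. For a piece $\psi$ supported in $H_0+cQ$, set $B=cQ$, $B'=H_0+2cQ$, and
$$D=\prod_\alpha N_\alpha^{m_\alpha}\prod_{\alpha\text{ not low}}(N_\alpha\sigma_\alpha)^{-m_\alpha/2}.$$

\begin{prop}\label{wp}
There is a function $\Phi$ with $\|P_\lambda\Phi\|_2^2=\chi(\lambda)^2d_\lambda$ such that the functions $\Phi_H=S(-H)\Phi$ satisfy
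$$\sup_{x,x'\in M}\int_U\int_B\int_{B'}|\Phi_H(g^{-1}x)|\,|\Phi_{H'}(g^{-1}x')|\,dH'\,dH\,dg\lesssim N^\e|Q|D .$$
\end{prop}

Before proving this we derive its main consequence. On the support of $\chi$ we have $e^{it\Delta}=\int_T\kappa(t,H)S(-H)\,dH$. Inserting the partition gives $\mathcal K_{\chi^2}=\sum_\psi\mathcal K^\psi$, where $\mathcal K^\psi$ is defined with $\kappa\psi$ in place of $\kappa$.

\begin{prop}\label{transfer}
If $|F|\leq1_E$ and $0\leq\theta\leq\frac2{r+2}$, then
$$|\langle\mathcal K^\psi F,F\rangle|\lesssim N^\e D^\theta(s_1s_2)^{1-(r+2)\theta/2}|E|^{1+\theta}.$$
\end{prop}
\begin{proof}
Let $F_g(t,H)=\langle F(t),g\cdot\Phi_H\rangle$. Schur orthogonality gives
\begin{equation}\label{Schur}
\int_UF_g(t,H)\overline{F_g(t',H')}\,dg=\sum_\lambda\chi(\lambda)^2e^{i\lambda(H-H')}\langle P_\lambda F(t),F(t')\rangle .
\end{equation}
Multiply by $(\kappa\psi)(t'-t,H'-H)$, integrate in $t,t'$ and $H'\in B'$, and average over $H\in B$. The right side becomes $\langle\mathcal K^\psi F,F\rangle$. By Lemma \ref{toruslem},
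$$|\langle\mathcal K^\psi F,F\rangle|\lesssim N^\e(s_1s_2)^{1-(r+2)\theta/2}|Q|^{-1}J(p'),$$
where
$$J(p')=\int_U\|F_g\|_{L^{p'}(\T\times B)}\|F_g\|_{L^{p'}(\T\times B')}\,dg .$$
By \eqref{Schur}, $J(2)\lesssim|Q||E|$. By Proposition \ref{wp}, $J(1)\lesssim N^\e|Q|D|E|^2$. H\"older's inequality gives $J(p')\leq J(1)^\theta J(2)^{1-\theta}$.
\end{proof}

\subsection{Construction of the packets}
Proposition \ref{wp} tensorizes over the factors of $M$. On the torus take $\Phi=\sum\chi(\lambda)e^{i\lambda}$, whose $L^1$ norm is $O(1)$. For the rest of this section $M$ is irreducible, and we write $L$ and $\us$ without the index.

By \eqref{taylor}, $|v_\lambda(e^He^yo)|\gtrsim1$ when $|y_\alpha|\leq cN_\alpha^{-1/2}$ for all $\alpha$. Therefore
\begin{equation}\label{vlow}
\|v_\lambda\|_2^2\gtrsim\prod N_\alpha^{-m_\alpha/2}.
\end{equation}
We shall choose a probability measure $\eta$ on $K$, supported near the identity, for which $v^\eta_\lambda=\int k\cdot v_\lambda\,d\eta(k)$ has norm at least $N^{-C}$. Put $h_\lambda=d_\lambda^{1/2}/\|v_\lambda^\eta\|_2$, let $h$ be its maximum on the support of $\chi$, and set
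$$\Phi=\sum\chi(\lambda)h_\lambda v_\lambda^\eta,\qquad\Psi=\sum\chi(\lambda)h_\lambda v_\lambda .$$
Then $\|P_\lambda\Phi\|_2^2=\chi(\lambda)^2d_\lambda$, and by \eqref{hw},
\begin{equation}\label{PhiH}
\Phi_H(x)=\int\Psi(e^{-H}k^{-1}x)\,d\eta(k),\qquad|\Psi|\lesssim h\prod N_j .
\end{equation}

We claim that
\begin{equation}\label{flat}
\Psi(x)\text{ is negligible unless }|1-v_j(x)|\leq N^\e/N_j\text{ for all }j.
\end{equation}
The squared norm $\|v_\lambda^\eta\|_2^2$ is the product of
$$\int_M\prod_j|v_j|^{2\lambda_j}\qquad\text{and}\qquad\iint\prod_jz_{w_j}(k^{-1}k')^{\lambda_j}\,d\eta(k)\,d\eta(k').$$
Each of these is the Laplace transform of a probability measure on $[0,\infty]^r$, and each is at least $N^{-C}$. The region where the $j$th variable exceeds $C'\log N/N_j$ contributes $O(N^{-C})$ if $C'$ is large. It follows that
$$|\partial_{\lambda_j}^lh_\lambda|\lesssim(\log N/N_j)^lh_\lambda\qquad\text{when }N_j\geq N^\e/2.$$
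Since $v_\lambda=\prod v_j^{\lambda_j}$, repeated summation by parts in $\lambda_j$ proves \eqref{flat}. For smaller $N_j$ the condition is vacuous.

\emph{The case $L\leq N^\delta$.} Here all roots are low and $|Q|\asymp1$. Let $\eta$ be the point mass at the identity. By \eqref{flat}, for fixed $x$ the function $H\mapsto\Phi_H(x)$ is negligible outside a set of measure $O(N^\e/\prod N_j)$. Hence
$$\Big\|\int_T|\Phi_H|\,dH\Big\|_{L^2(M)}^2\lesssim\frac{N^\e\|\Phi\|_2^2}{\prod N_j}\lesssim N^\e D .$$
Proposition \ref{wp} follows by the Cauchy--Schwarz inequality in $g$.

\emph{The case $L>N^\delta$.} Now $L\us\asymp N^\delta$. The packet will have angular spread $a_\alpha$ and width $b_\alpha$ in the direction of $\alpha$, where
$$a_\alpha=(N_\alpha\sigma_\alpha)^{-1/2},\qquad b_\alpha=(\sigma_\alpha/N_\alpha)^{1/2}=\sigma_\alpha a_\alpha .$$
Define a norm on $\fu$ by
$$|X|_*=|X_\fm|+\sum_jN_j|w_j(X_\fa)|+\sum_\alpha\Big(\frac{|X_{\fk_\alpha}|}{a_\alpha}+\frac{|X_{\fp_\alpha}|}{b_\alpha}\Big).$$
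If $\pm\alpha\pm\beta\pm\gamma=0$, then the definition of $N_\alpha$ and \eqref{ultra} give, for any ordering of the three roots,
\begin{equation}\label{triple}
\frac{N_\gamma}{N_\alpha N_\beta}\leq\frac1L,\qquad\frac{\sigma_\gamma}{\sigma_\alpha\sigma_\beta}\lesssim\frac1{\us}.
\end{equation}
Therefore
\begin{equation}\label{gain}
\frac{a_\alpha a_\beta}{a_\gamma}+\frac{a_\alpha b_\beta}{b_\gamma}+\frac{b_\alpha b_\beta}{a_\gamma}\lesssim N^{-\delta/2}.
\end{equation}
We also have $a_\alpha b_\alpha|\alpha|_*\lesssim1$, and $|\alpha(H)|\lesssim N^{-\delta}\sigma_\alpha|H|_*$ for $H\in\fa$. Together these give
\begin{equation}\label{alg}
|[X,X']|_*\lesssim|X|_*|X'|_*,\qquad|\lambda(X_\fa)|\lesssim|X|_* .
\end{equation}
Call $H\in\fa$ \emph{admissible} if $|\sin\alpha(H)|\lesssim\sigma_\alpha$ for all $\alpha$. For such $H$, \eqref{br} shows that $\Ad(e^H)$ is bounded for $|\cdot|_*$.

By \eqref{alg}, in linear coordinates adapted to $|\cdot|_*$, the group law and the factorization $g=e^He^yk$ are uniformly analytic on a ball of fixed radius. The same is true if every $N_j$ is replaced by $N^{-4\e}N_j$. This yields the following fact.
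\begin{itemize}
\item[($*$)] If $|X_i|_*\lesssim N^\e$ and $|(X_i)_\fm|\leq c$, then $e^{X_1}e^{X_2}e^{X_3}o=e^He^yo$ with $|H|_*+|y|_*\lesssim N^{4\e}$.
\end{itemize}

Let $\eta$ be the probability measure whose density, in exponential coordinates, is a nonnegative bump function adapted to $\{X\in\fk:|X|_*\leq c\}$. Let $X\in\fk$ have $|X_\fm|\leq c'$ and $|X_{\fk_\alpha}|\leq c'N_\alpha^{-1/2}$, with $c'$ small. Then $z_\lambda(e^X)\geq1/2$ by \eqref{norm}. Under $\eta\times\eta$, the element $k^{-1}k'$ has this form with probability $\gtrsim\prod(N_\alpha^{-1/2}/a_\alpha)^{m_\alpha}$, and $z_\lambda(k^{-1}k')$ is always positive. With \eqref{vlow} we get
\begin{equation}\label{h}
\|v_\lambda^\eta\|_2^2\gtrsim\prod b_\alpha^{m_\alpha},\qquad h^2\lesssim\prod(N_\alpha/b_\alpha)^{m_\alpha}.
\end{equation}

\subsection{Localization of the packets}
\begin{lem}\label{decay}
Let $H$ be admissible and let $y\in\fq$ satisfy $|y_\alpha|\lesssim N^\e N_\alpha^{-1/2}$ for all $\alpha$. If $R=\max_\alpha|y_\alpha|/b_\alpha\geq N^\e$, then $v_\lambda^\eta(e^He^yo)$ is negligible. The same holds for the left translate of $\eta$ by $k^{-1}$, for any $k\in\operatorname{supp}\eta$.
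\end{lem}
\begin{proof}
Let $\alpha$ attain the maximum, and put
$$Y=y_\alpha/|y_\alpha|,\qquad X=\Ad(e^He^y)(a_\alpha Y^\flat),\qquad Z=-R\alpha/N_\alpha .$$
The flow of $X$ fixes $x=e^He^yo$, and $|\lambda(Z)|\asymp R$. By \eqref{br} and \eqref{gain}, $[y,a_\alpha Y^\flat]$ differs from $Z$ by $O(RN^{-\delta/2})$ in the norm $|\cdot|_*$.

In the same norm, \eqref{triple} shows that $\ad y:\fp\to\fk$ is $O(N^\e L^{-1/2})$. By \eqref{alg}, $\ad y:\fk\to\fp$ is $O(N^\e\us^{-1/2})$. The product of these two bounds is $O(N^{-\delta/4})$. Expanding $\Ad(e^y)$ in series, we obtain
$$|X-Z|_*\lesssim R':=1+RN^{-\delta/4}.$$
Also $|[Z,V]|_*\lesssim R'|V|_*$ for $V\in\fk$. Hence $X(k)=\Ad(k^{-1})X-Z$ is $O(R')$ on the support of $\eta$. So are all its derivatives along left-invariant fields $V\in\fk$ with $|V|_*\leq1$.

By \eqref{hw},
$$(X+i\lambda(Z))(k\cdot v_\lambda)=k\cdot X(k)v_\lambda=k\cdot\big(-i\lambda(X(k)_\fa)+X(k)_\fk+iX(k)_\fq^\flat\big)v_\lambda .$$
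The last two terms are left-invariant derivatives of $k\cdot v_\lambda$. Their coefficients are $O(R')$ for $|\cdot|_*$, because $b_\beta\leq a_\beta$. Integrating by parts in $k$ gives
$$(X+i\lambda(Z))v_\lambda^\eta=R'v_\lambda^{\eta'},$$
where the density $\eta'$ obeys the same support and derivative bounds as $\eta$, up to constants. Iterate $l$ times and evaluate at $x$. Every term containing $X$ vanishes there, so $R^l|v_\lambda^\eta(x)|\lesssim_l(R')^l$. Since $R'/R\leq N^{-\e}+N^{-\delta/4}$, the lemma follows. Left translates of $\eta$ obey the same bounds, so the proof applies to them.
\end{proof}

Let $H\in B\cup B'$, and suppose that $\Phi_H(x)$ is not negligible. By \eqref{PhiH}, \eqref{flat} and Lemma \ref{beam}, there is $k\in\operatorname{supp}\eta$ with
$$k^{-1}x=e^{H+H_1}e^yo,\qquad|H_1|_*\lesssim N^\e,\qquad|y_\alpha|\lesssim N^\e N_\alpha^{-1/2}.$$
The element $H+H_1$ is admissible. Lemma \ref{decay}, applied to the translate of $\eta$, forces $|y|_*\lesssim N^\e$. Now write $x=e^H(e^{-H}ke^H)e^{H_1}e^yo$ and use ($*$). We find
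$$x=e^{H+H_2}e^{y_2}o,\qquad|H_2|_*+|y_2|_*\lesssim N^\e .$$
For fixed $x$, this confines $H$ to a set of measure $O(N^\e/\prod N_j)$. By \eqref{PhiH}, up to negligible errors,
\begin{equation}\label{tubes}
\int_B|\Phi_H|\,dH\lesssim N^\e h\,1_{\mathcal T(2cQ)},\qquad\int_{B'}|\Phi_H|\,dH\lesssim N^\e h\,1_{\mathcal T(H_0+3cQ)} .
\end{equation}
Here $\mathcal T(\Omega)=\{e^He^yo:H\in\Omega,\ |y|_*\leq N^\e\}$.

\subsection{Proof of Proposition \ref{wp}}
We bound the measure of the set of $g$ with $g^{-1}x\in\mathcal T(2cQ)$ and $g^{-1}x'\in\mathcal T(H_0+3cQ)$. We may take $x=o$. Then $g^{-1}=e^He^yk$ with $e^He^yo\in\mathcal T(2cQ)$ and $k\in K$. By ($*$), after enlarging $\e$, the element $k$ lies in
$$A=\{k\in K:kx'\in\mathcal T(H_0+6cQ)\}.$$
So the measure is $\lesssim N^\e|Q||A|\prod b_\alpha^{m_\alpha}$. By \eqref{h} and \eqref{tubes}, it suffices to show that
\begin{equation}\label{A}
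|A|\lesssim N^\e\prod_{\alpha\text{ not low}}a_\alpha^{m_\alpha}.
\end{equation}

For $k\in A$ write $kx'=e^He^yo$. Let $G(k)$ be the projection of $y$ to the sum of the $\fp_\alpha$ with $\alpha$ not low. For these roots $|\sin\alpha(H)|\asymp\sigma_\alpha$. Let $Y\in\fp_\alpha$ be a unit vector. Under the flow of $Y^\flat$, the coordinate $y$ moves with velocity
$$-\sin\alpha(H)\,Y-\cos\alpha(H)\,[y,Y^\flat]_\fq+O(|y|^2).$$
By \eqref{triple}, the $\fp_\gamma$-component of the last two terms is $O(N^{\e-\delta/2}\sqrt{\sigma_\alpha\sigma_\gamma})$. Divide the $(\gamma,\alpha)$ entries of this derivative matrix by $\sqrt{\sigma_\alpha\sigma_\gamma}$. The result is a small perturbation of a diagonal matrix with entries of size one. Thus the Jacobian of $G$ is $\gtrsim\prod\sigma_\alpha^{m_\alpha}$, while its image has measure $\lesssim N^\e\prod b_\alpha^{m_\alpha}$. Both products run over the roots that are not low.

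The map $G$ is defined by the same formula on the larger set where $H-H_0$ and $y$ lie in fixed small balls. As $x'$, $H_0$ and the value of $G$ vary, the regular parts of its fibers form a bounded subanalytic family. Their volumes are therefore uniformly bounded \cite{Har83}. The coarea formula now gives \eqref{A}. \qed

\section{Linear Strichartz estimates}\label{proofs}

\subsection{Removal of the $\e$-loss}
Let $M'=\prod M_i$, of dimension $d'$ and rank $r'=r-r_0$.

\begin{prop}\label{removal}
Let $p_0\geq2+4/d$, and assume $p_0\geq2+4/r$ if $r'\leq1$. If \eqref{loss} holds at $p_0$ for all $f$, then \eqref{Stri} holds for every $p>p_0$. The same is true with $f$ restricted to regular functions.
\end{prop}
\begin{proof}
We show that for each $p>p_0$ there is $\delta>0$ such that
\begin{equation}\label{large}
\mu^p|E|\lesssim N^{dp/2-d-2}\qquad\text{for }\mu\geq N^{d/2-\delta}.
\end{equation}
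The proposition follows. On $\{|u|>N^{d/2-\delta}\}$ we apply \eqref{large} with an exponent between $p_0$ and $p$, and on the complement we apply \eqref{loss}.

In \eqref{TT}, let $\chi$ be a product of bump functions of the Laplacians of $\T^{r_0}$ and $M'$ at frequency $N$. The kernel at time $t$ is then a product $K_0(t)K'(t)$. Let $R=N^{\delta_1}$ with $\delta_1$ small. The major arcs are the times $t=a/q+\tau$ with $q\leq R$ and $|\tau|\leq R/N^2$. Off them, \eqref{Clerc}, partial summation and \eqref{Weyl} bound the kernel by $N^{d+\e}R^{-r/2}$, as in \cite{Zha21}.

On a major arc, expand the periodic factor $e(-a\omega(\lambda)/q)$ on $M'$ in characters:
$$K'(t)=\sum_{H\in q^{-1}\Gamma/\Gamma}c_HS(H)K'(\tau),\qquad|c_H|\lesssim q^{-r'/2}.$$
The bound on $c_H$ is the standard one for Gauss sums. There are $O(1)$ elements $H$ at which every $\sin\alpha(H)$ vanishes. For these, $K$ fixes $e^Ho$, so $\varphi_\lambda(e^Ho)=e^{i\lambda(H)}$ and $S(H)$ is composition with an isometry. Moreover, the short-time dispersive estimate \cite[Lemma 2.5]{BGT04} gives
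$$|K'(\tau)|\lesssim N^{d'}(1+N^2|\tau|)^{-d'/2}.$$

For any other $H$, some root satisfies $|\sin\alpha(H)|\gtrsim1/q$. By \eqref{Clerc}, the kernel of $S(H)K'(\tau)$ is
$$\int_K\sum_\lambda\chi(\lambda)d_\lambda e(-\tau\omega(\lambda))v_\lambda(e^Hkx)\,dk .$$
Summation by parts bounds the sum by $RN^{d'-1/2}$, unless $|1-v_j(e^Hkx)|\leq N^{-1/2}$ for all $j$. In that case $kx$ lies within $O(N^{-1/4})$ of $e^{-H}o$, by Lemma \ref{beam}. The set of such $k$ has measure $O(qN^{-1/4})$. Indeed, for a unit vector $Y\in\fp_\alpha$, its left translates by $e^{sY^\flat}$ are disjoint as $s$ runs through a $CqN^{-1/4}$-separated subset of $[0,c]$. So these $H$ contribute $O(R^CN^{d-1/4})$ to the full kernel.

If $\delta\ll\delta_1\ll1$, both errors are $o(\mu^2)$ and can be absorbed in \eqref{TT}. The remaining operator at time $t$ has $L^2$ norm $O(q^{-r'/2})$. By \eqref{Weyl} on $\T^{r_0}$, its kernel is $O(N^dq^{-r/2}(1+N^2|\tau|)^{-d/2})$. Its $L^{p'}\to L^p$ norm is therefore
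$$\lesssim N^{d\theta}q^{-\gamma}(1+N^2|\tau|)^{-d\theta/2},\qquad\gamma=(r'+r_0\theta)/2 .$$
The hypotheses on $p_0$ give $\gamma>2/p$ and $d\theta/2>2/p$.

For dyadic $q_0\leq R$ and $N^{-2}\leq\tau_0\leq R/N^2$, let
$$\zeta(t)=\sum_{q_0\leq q<2q_0}\ \sum_{(a,q)=1}\phi\big((t-a/q)/\tau_0\big),$$
where $\phi\geq0$ is a bump function equal to $1$ on $[-2,2]$. We claim that convolution with $\zeta$ maps $L^{p'}(\T)$ to $L^p(\T)$ with norm $\lesssim q_0^\e(q_0\tau_0)^{2/p}$. Summing over $q_0$ and $\tau_0$, with $\e<\gamma-2/p$, then bounds the right side of \eqref{TT} by $N^{d\theta-4/p}|E|^{1+\theta}$. This gives \eqref{large}.

To prove the claim, let $\mathrm d(l)$ count the divisors of $l$ up to $2q_0$. A Ramanujan sum is bounded by $\gcd(q,l)$, so
$$|\hat\zeta(l)|\lesssim\tau_0q_0\,\mathrm d(l)\,|\hat\phi(\tau_0l)| .$$
Fix a large $J$ and take $\delta_1<1/J$. On any interval of length $1/\tau_0$,
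$$\sum_l\mathrm d(l)^J\leq\sum_{q_1,\dots,q_J\leq2q_0}\Big(\frac{\tau_0^{-1}}{\operatorname{lcm}(q_1,\dots,q_J)}+1\Big)\lesssim\tau_0^{-1}q_0 .$$
Let $\zeta_2$ be the part of $\zeta$ with frequencies satisfying $\mathrm d(l)>q_0^\e$, and let $\zeta_1=\zeta-\zeta_2$. Then $|\zeta_2|\lesssim q_0^{2-\e(J-1)}$ and $|\hat\zeta_2|\lesssim\tau_0q_0^2$. For $J$ large, it follows that $|\zeta_1|\lesssim1$, while $|\hat\zeta_1|\lesssim\tau_0q_0^{1+\e}$. Interpolating these bounds for each part proves the claim.
\end{proof}

\subsection{Proof of Theorems \ref{Main} and \ref{Reg}}
Let $p=2+8/(2r+n_*)$. Then
$$\theta=\frac4{2r+n_*+4}\leq\frac2{r+2},\qquad1-\frac{(r+2)\theta}2=\frac{n_*\theta}4 .$$
This $p$ satisfies the hypotheses of Proposition \ref{removal}, since $n_*\leq n$, and $n_*=0$ when $r'\leq1$. So it suffices to prove \eqref{loss} for each block. As $\delta$ is arbitrary, Proposition \ref{transfer} reduces this to
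\begin{equation}\label{goal}
D\lesssim N^{n+C\delta}(N^2s_1s_2)^{-n_*/4}.
\end{equation}

Write $D=N^n\prod D_\alpha^{m_\alpha}$. Here $D_\alpha=N_\alpha/N$ if $\alpha$ is low, and $D_\alpha=(N_\alpha/N)^{1/2}(N\sigma_\alpha)^{-1/2}$ otherwise. We always have $D_\alpha\lesssim1$, and $D_\alpha\lesssim(N\sigma_\alpha)^{-1/2}$ if $\alpha$ is not low. Since $L_i\lesssim N^\delta/\us_i$, we also have
\begin{equation}\label{Dal}
D_\alpha\lesssim N^\delta(N\us_i)^{-1/2}(N\sigma_\alpha)^{-1/2}\qquad\text{if }N_\alpha\asymp L_i .
\end{equation}
We now choose exponents $e_\alpha\geq0$ such that
$$D\lesssim N^{n+C\delta}\prod(N\sigma_\alpha)^{-e_\alpha}.$$

If $r_i=1$, then \eqref{Dal} applies to every root of $M_i$, and we take $e_\alpha=m_\alpha/2$.

If $r_i\geq2$, the roots of $M_i$ lie on at least three lines. So there are two non-proportional roots that are either both low or both not low. We give each of them the exponent $m_i/2$, and give the other roots the exponent $0$. When the two are not low, this is justified by their own factors $D_\alpha$. When they are low, it is justified by \eqref{Dal} for a simple root $\beta$ with $N_\beta=L_i$, which gives $D_\beta\lesssim N^\delta(N\us_i)^{-1}$.

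In total $\sum e_\alpha=\nu/2\geq n_*/2$, and the roots on any one line carry at most $\max(\nu/4,n_{\max}/2)$. So the roots not proportional to $\ell_1$ carry at least $n_*/4$. These roots have $\sigma_\alpha\geq s_2$, and all roots have $\sigma_\alpha\geq s_1\geq1/N$. This proves \eqref{goal} and Theorem \ref{Main}.

For regular $f$, only blocks with $N_\alpha\asymp L_i$ for all roots of each $M_i$ occur. We may then take $e_\alpha=m_\alpha/2$ for every root. In an irreducible root system of rank at least two, each line of roots has a distinct Weyl conjugate. Together with $2n_{\max}\leq n$, this shows that each line carries at most $n/4$. Hence the argument applies with $n$ in place of $n_*$, which proves Theorem \ref{Reg}. \qed

\subsection{Proof of Theorem \ref{Group}}
Here $m_\alpha=2$, there are $n/2\geq3$ positive roots, and $\rho\in\Lambda$. For any piece $\psi$ we have
\begin{equation}\label{prod}
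\prod\sigma_\alpha^{-1}\leq s_1^{-1}s_2^{1-n/2}\leq(s_1s_2)^{-n/4}.
\end{equation}
Given $\mu\lesssim N^{d/2}$, define $s$ by
$$\mu^2=N^{d+3\delta}(Ns)^{-(d+2)/2}.$$
Then $Ns$ is large. We shall prove
\begin{equation}\label{level}
\mu^2|E|\lesssim N^\e s^2 .
\end{equation}
For $p=2+8/(d+2)$ this gives $\mu^p|E|\lesssim N^{dp/2-d-2+C\delta}$. That implies \eqref{loss}, and Proposition \ref{removal} then proves the theorem. We may assume $s\leq1$, since $\mu^2|E|\leq1$. We split $f$ into two parts and treat them separately.

\emph{Blocks with $\min N_j\geq N^{2\delta}s^{-2}$.} For these the floor is less than $s^2$. To the pieces with $s_1s_2\leq s^2$ we apply Proposition \ref{transfer} with $\theta=0$. The other pieces have no low roots, so $D\lesssim(N/s)^{n/2}$ by \eqref{prod}. To them we apply it with $\theta=2/(r+2)$. Thus
$$\mu^2|E|^2\lesssim N^\e s^2|E|+N^\e(N/s)^{\frac n{r+2}}|E|^{1+\frac2{r+2}}.$$
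If the first term dominates, we have \eqref{level}. Otherwise $\mu^2|E|\lesssim N^\e\big((N/s)^{n/2}\mu^{-2}\big)^{2/r}$. This also gives \eqref{level}, because
$$\mu^2\geq N^d(Ns)^{-(d+r)/2}=(N/s)^{n/2}s^{-r}.$$

\emph{The remaining blocks.} Put $L=\min(N,N^{2\delta}s^{-2})$ and $\xi=\lambda+\rho$. On these blocks $|(\xi,\alpha)|\lesssim L$ for some $\alpha$. So in \eqref{TT} we may use the Weyl-invariant multiplier
$$\chi(\xi)=\phi(|\xi|/N)\sum_{\alpha\in\Sigma^+}\phi\big((\xi,\alpha)/L\big),$$
where $\phi\geq0$ is an even bump function equal to $1$ on a large interval.

Let $G$ be a smooth Weyl-invariant function on $T$. By Weyl's character formula, the operator $\sum\hat G(\lambda+\rho)P_\lambda$ has kernel
\begin{equation}\label{char}
C\,\frac{\big(\prod_\alpha\partial_\alpha\big)G(H)}{\prod_\alpha\sin\alpha(H)}\qquad\text{at }e^Ho .
\end{equation}
The operator $\mathcal K_\chi$ corresponds in this way to
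$$G(t,H)=\sum_{\xi\in\Lambda}\chi(\xi)e(-t\omega(\xi-\rho))e^{i\xi(H)}=\sum_\alpha G_\alpha(t,H),$$
where $G_\alpha$ comes from the $\alpha$th term of $\chi$. Each $G_\alpha$ obeys \eqref{Weyl}, because the factor $\phi((\xi,\alpha)/L)$ acts as convolution with a measure of bounded mass.

Take the partition of Section \ref{torus} with floor $1/N$. Let $\psi_1$ be the sum of the pieces with $s_1s_2>s^2$; it is Weyl-invariant. By the proof of Lemma \ref{toruslem}, the operator given by $(1-\psi_1)G$ has $L^2$ norm $O(N^\e s^2)$.

Each derivative falling on $\psi_1$ costs at most $\min(N,s^{-2})\leq L$. On $G_\alpha$, Bernstein's inequality shows that $\partial_\alpha$ costs $L$ and any other derivative costs $N$. On the support of $\psi_1$ at most one root is low. The numerator of \eqref{char} vanishes on the walls, so division by the sine of a low root costs one more derivative. By \eqref{prod}, the kernel given by $\psi_1G$ at time $t=a/q+\tau$ is therefore
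\begin{equation}\label{far}
\lesssim N^\e\,\frac LN\Big(\frac Ns\Big)^{n/2}N^r\big(q(1+N^2|\tau|)\big)^{-r/2}.
\end{equation}

Let $R=c\min(N,N^2s^2)$ with $c$ small, and let
$$\zeta(t)=\sum_{q\leq R}\ \sum_{(a,q)=1}\phi\big(qN^2(t-a/q)/R\big).$$
The terms have disjoint supports, and $\hat\zeta(0)\lesssim R^2/N^2$ is at most $1/2$. For $l\neq0$, the bounds for Ramanujan sums and for the divisor function give $|\hat\zeta(l)|\lesssim N^\e R/N^2\lesssim N^\e s^2$. We write
$$\psi_1G=\frac{\zeta-\hat\zeta(0)}{1-\hat\zeta(0)}\,\psi_1G+\frac{1-\zeta}{1-\hat\zeta(0)}\,\psi_1G .$$
Since $\|\hat\psi_1\|_{\ell^1}\lesssim N^\e$, the first term gives an operator with $L^2$ norm $O(N^\e s^2)$.

Where $\zeta\neq1$ we have $q(1+N^2|\tau|)\geq R$. Considering the cases $Ns^2\leq1$ and $Ns^2\geq1$ separately, we find
$$(L/N)N^rR^{-r/2}\lesssim N^{2\delta}s^{-r}(Ns)^{r/2-1}.$$
So by \eqref{far} the second term has kernel $O(N^{d+2\delta+\e}(Ns)^{-(d+2)/2})=o(\mu^2)$. It is absorbed in \eqref{TT}, and \eqref{level} follows. \qed

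\section{Applications}\label{app}
It is shown in \cite[Section 5.1]{Zha21} that if \eqref{Stri} holds for all $p>p_0$, then \eqref{NLS} is uniformly locally well-posed in the range stated in Theorem \ref{LWP}. So that theorem follows from Theorems \ref{Main} and \ref{Group}.

Since $p_0\leq4$ whenever $r\geq2$, the quintic equation is locally well-posed at every subcritical regularity $s>\frac{d-1}2$ on all compact globally symmetric spaces of higher rank. On $\mathbb S^2\times\mathbb S^2$ the cubic equation is locally well-posed for $s>7/5$, compared with the threshold $3/2$ recorded in \cite{Zha25}.

\end{document}
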